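\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cS{{\mathcal S}}
\newcommand\cU{{\mathcal U}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\eps{\varepsilon}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{con}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{Many-part intersecting Sperner systems}
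\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Split an $n$-element set into $r+s$ nonempty parts, and let $\cF$ be a system of subsets in which no two members are disjoint on $r$ of the parts and comparable on each of the other $s$. For $r=s=1$, Erd\H os, Gerbner, Lemons, Mubayi, Palmer and Patk\'os proved that $|\cF|\le 2^{n-2}$. We determine the maximum of $|\cF|$ for all $r$, $s$ and all sizes of the parts: it is $2^{n-r-s}$ times the largest size of an $(s+1)$-intersecting system on $r+s$ points. For odd $r$ and $s\ge1$ we find all extremal systems, and for $r=1$ we prove stability. The key step is that any part can be shrunk to a point without loss of density. The same method shows that if intersecting systems on $n$ points are placed at the vertices of a graph $G$ and adjacent ones are cross-Sperner, then their total size is at most $\alpha(G)2^{n-1}$.
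\end{abstract}

\section{Introduction}

Let $X$ be an $n$-element set. Two sets are \emph{comparable} if one contains the other, equality being allowed. A system $\cF\subseteq 2^X$ is \emph{$t$-intersecting} if any two members, equal or not, share at least $t$ elements, and \emph{intersecting} if this holds with $t=1$. A maximal intersecting system is closed upwards and contains exactly one set from each complementary pair. Two systems are \emph{cross-intersecting} if every member of one meets every member of the other, and \emph{cross-Sperner} if no member of one is comparable to a member of the other.

Conditions that refer to a partition of the ground set go back to the two-part Sperner theorem of Katona \cite{Ka66} and Kleitman \cite{Kl65}. Erd\H os, Gerbner, Lemons, Mubayi, Palmer and Patk\'os \cite{EGLMPP} combined such conditions with the intersection property. Their main theorem says that if $X$ has two parts and no two members of $\cF$ are disjoint on one part and comparable on the other, then $|\cF|\le 2^{n-2}$. They deduce it from the inequality $|\cF|+|\cG|\le 2^{n-1}$ for two intersecting, cross-Sperner systems. Cross-Sperner systems with no intersection condition were studied in \cite{Sey,GLPPS,BKMW}, and Gladkov \cite{Gl} proved a correlation inequality that applies to many pairwise cross-Sperner systems. We know of no extension of the theorem of \cite{EGLMPP} to more parts, and no description of its extremal systems.

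Throughout, $X=X_1\cup\dots\cup X_m$ is a partition into nonempty parts, and $F_i=F\cap X_i$ is the \emph{trace} of $F$ on $X_i$. Two sets are disjoint, or comparable, \emph{on} $X_i$ if their traces on $X_i$ are. If $Y$ is a union of parts and $A\subseteq Y$, we write $\cF_A=\{F\setminus Y:F\in\cF,\ F\cap Y=A\}$ and $\bar A=Y\setminus A$; the set $Y$ will be clear from the context. The density of a system $\cG$ in the power set of its ground set is denoted by $\mu(\cG)$.

\begin{defn}\label{def}
(i) Let $\cD$ be a collection of nonempty subsets of $[m]$. A system $\cF\subseteq2^X$ is \emph{$\cD$-free} if there are no $F,F'\in\cF$ and $D\in\cD$ such that $F$ and $F'$ are disjoint on $X_i$ for every $i\in D$ and comparable on $X_i$ for every $i\notin D$.

(ii) Let $m=r+s$ with $r\ge1$, $s\ge0$. A system is \emph{$r$-part intersecting, $s$-part Sperner} (an \emph{$(r,s)$-system}) if it is $\binom{[m]}{r}$-free.
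\end{defn}

We allow $F=F'$ in this definition, whereas \cite{EGLMPP} considers distinct sets. Remark~\ref{rem:distinct} shows that the maximum size of an $(r,s)$-system is the same under both conventions. For $m=r+s$ put
\[
K(r,s)=\sum_{j=0}^{\rho}\binom mj\quad\text{if } r=2\rho+1,\qquad
K(r,s)=2\sum_{j=0}^{\rho-1}\binom{m-1}j\quad\text{if } r=2\rho .
\]
Our main result is proved in Section~\ref{sec:rs}.

\begin{theorem}\label{thm:main}
For every partition of $X$ into $m=r+s$ nonempty parts, the maximum size of an $(r,s)$-system is $K(r,s)\,2^{n-m}$. If $r=2\rho+1$ and $s\ge1$, then the systems of maximum size are exactly those of the form
\begin{equation}\label{eq:K}
\{F\subseteq X:\ F_i\notin\cA_i\text{ for at most }\rho\text{ indices }i\},
\end{equation}
where each $\cA_i\subseteq2^{X_i}$ is maximal intersecting.
\end{theorem}

The theorem of \cite{EGLMPP} is the bound for $r=s=1$. For $r=1$ and any number of parts the maximum is $2^{n-m}$. It is attained only by \emph{boxes}, that is, by systems $\cA_1\times\dots\times\cA_m=\{F:F_i\in\cA_i\text{ for all }i\}$ with every $\cA_i$ maximal intersecting. The bound in Theorem~\ref{thm:main} comes from a general fact: the maximum density never depends on the sizes of the parts.

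\begin{theorem}\label{thm:D}
Let $K(\cD)$ be the maximum size of a system $\cS\subseteq2^{[m]}$ such that $S\cap S'\cap D\ne\emptyset$ for all $S,S'\in\cS$ and $D\in\cD$. Then the maximum size of a $\cD$-free system is $K(\cD)\,2^{n-m}$.
\end{theorem}

The tool behind these results is developed in Section~\ref{sec:cross}. It also extends the two-system inequality of \cite{EGLMPP} from a single edge to every graph.

\begin{theorem}\label{thm:graph}
Let $G$ be a graph with independence number $\alpha(G)$. For each vertex $v$ let $\cF^v\subseteq2^{[n]}$ be intersecting, and suppose that $\cF^u$ and $\cF^v$ are cross-Sperner whenever $uv$ is an edge. Then $\sum_v|\cF^v|\le\alpha(G)\,2^{n-1}$, and this is sharp for every $G$.
\end{theorem}

In particular, any number of pairwise cross-Sperner intersecting systems have total size at most $2^{n-1}$. Section~\ref{sec:one} contains two further results on the case $r=1$. The first is a stability theorem.

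\begin{theorem}\label{thm:stab}
For every $(1,s)$-system $\cF$ with $s\ge1$ there is a box $\cP$ such that $|\cF\triangle\cP|\le81^s\,(2^{n-m}-|\cF|)$.
\end{theorem}

The second concerns the weaker condition in which containment must go in the same direction on all the remaining parts. For $m=2$ this is the same condition. For larger $m$ the maximum density changes from $2^{-m}$ to order $1/m$.

\begin{theorem}\label{thm:nested}
Suppose that there are no $F,F'\in\cF$ and $i\in[m]$ with $F_i\cap F'_i=\emptyset$ and $F\setminus X_i\subseteq F'\setminus X_i$. Then $|\cF|\le2^n/(m+1)$. If all parts have at least $2^m/m$ elements, there is such a system of size $(1/e-o(1))2^n/m$, as $m\to\infty$. If $m\ge3$ and all parts have at least two elements, there is one of size greater than $2^{n-m}$.
\end{theorem}

We do not determine the extremal systems for even $r$, nor the best constant in Theorem~\ref{thm:nested}. We also do not improve the bounds of \cite{EGLMPP} for the problems in which the traces on the other part are required to be \emph{equal}. With many parts, that version leads to a conjecture of Alon, Friedgut, Kalai and Kindler \cite{AFKK} on Levine's hat problem.

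\section{Intersecting and cross-Sperner systems}\label{sec:cross}

In this section we prove the following lemma and deduce Theorem~\ref{thm:graph}. The levels $0,1,2$ should be thought of as the systems $\emptyset$, $\{\{*\}\}$ and $\{\emptyset,\{*\}\}$ on a single point $*$.

\begin{lemma}\label{lem:level}
Let $Y$ be a nonempty finite set. On a common probability space there are a uniformly random set $Z\subseteq Y$ and, for every $\cG\subseteq2^Y$, a random level $L(\cG)\in\{0,1,2\}$, such that
\begin{enumerate}
\item[(a)] $\E L(\cG)\ge2\mu(\cG)$;
\item[(b)] if $\cG$ and $\cH$ are cross-Sperner, then $L(\cG)=0$ or $L(\cH)=0$;
\item[(c)] if $\cG$ and $\cH$ are cross-intersecting, then $L(\cG)+L(\cH)\le2$;
\item[(d)] if $Z\in\cG$, then $L(\cG)\ge1$.
\end{enumerate}
\end{lemma}

Taking $\cG=\cH$ shows that the empty system has level $0$ and that an intersecting system has level at most $1$.

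The levels will be read off from a random ranking of the \emph{upsets}, the systems that are closed upwards. Passing from cross-Sperner systems to upsets goes back to Seymour \cite{Sey}. The submartingale \eqref{eq:sub} below is the one in the familiar martingale proof of the Harris--Kleitman inequality; see Eldan \cite{El} for a continuous-time use of it. What we add is the choice of steps and the ranking.

\begin{con}\label{con}
For $z\in[-1,1]^Y$, let $\mu_z$ be the law of a random set that contains each $y\in Y$ independently with probability $(1+z_y)/2$. For an upset $\cU$ put $f_\cU(z)=2\mu_z(\cU)-1$. This function is affine and nondecreasing in each coordinate, and $f_\cU\le f_\cV$ if $\cU\subseteq\cV$.

Fix an order of $Y$, and define a random walk starting at $z^0=0$. If $z^t$ is a vertex of the cube, the walk stays there. Otherwise take the first coordinate of $z^t$ that is not $\pm1$, and consider the segment in which the line through $z^t$ in that direction meets the cube. Mark the two endpoints of the segment. For every upset $\cU$ such that $f_\cU$ has exactly one zero on the segment, mark that zero too. Let $z^{t+1}$ be the nearest marked point strictly to the left or strictly to the right of $z^t$, with probabilities chosen so that the step has mean zero.

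Each segment has finitely many marks, so almost surely the walk reaches a vertex at a finite time $T$. Let $Z$ be the set of coordinates of $z^T$ that equal $1$. Every function that is affine in each coordinate gives a bounded martingale along the walk, so $Z$ is uniformly distributed. Finally put
\[
\Lambda_t(\cU)=\sum_{u=0}^t3^u\sgn f_\cU(z^u),\qquad \Lambda(\cU)=\Lambda_T(\cU),
\]
where $\sgn0=0$. Thus $\Lambda_t(\cU)>\Lambda_t(\cV)$ exactly when the signs of $f_\cU$ and $f_\cV$ have differed by time $t$, and $f_\cU$ had the larger sign at the last such time. Clearly $\cU\subseteq\cV$ implies $\Lambda(\cU)\le\Lambda(\cV)$. Call $\cU$ \emph{low} if $f_\cU(z^t)<0$ for all $t$, or equivalently if $\Lambda(\cU)=\Lambda(\emptyset)$.
\end{con}

We write $x^+=\max\{x,0\}$.

\begin{lemma}\label{lem:rank}
Let $\cU,\cV\subseteq 2^Y$ be upsets.
\begin{enumerate}
\item[(i)] $\PP\big(\Lambda(\cU)>\Lambda(\cV)\big)\ge2\mu(\cU\setminus\cV)-(2\mu(\cU)-1)^+(1-2\mu(\cV))^+$.
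\item[(ii)] If $\mu(\cU),\mu(\cV)<1/2$, then both are low with probability at least $(1-2\mu(\cU))(1-2\mu(\cV))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_t=f_\cU(z^t)$ and $b_t=f_\cV(z^t)$. No step jumps over a mark, and each step changes only one coordinate. Hence
\begin{equation}\label{eq:step}
a_ta_{t+1}\ge0,\qquad b_tb_{t+1}\ge0,\qquad (a_{t+1}-a_t)(b_{t+1}-b_t)\ge0 .
\end{equation}
Both sequences are martingales, so the last inequality gives
\begin{equation}\label{eq:sub}
\E(a_{t+1}b_{t+1}\mid z^0,\dots,z^t)\ge a_tb_t .
\end{equation}

(i) Let $I_t$ be the indicator of the event $\Lambda_t(\cU)>\Lambda_t(\cV)$. We claim that $I_{t+1}\ne I_t$ forces $a_{t+1}b_{t+1}=0$. Suppose that $I_t=0$ and $I_{t+1}=1$. Then $\sgn a_t\le\sgn b_t$ and $\sgn a_{t+1}>\sgn b_{t+1}$. If $a_{t+1}b_{t+1}\ne0$, then $a_{t+1}>0>b_{t+1}$, so $a_t\ge0\ge b_t$ by \eqref{eq:step}, and therefore $a_t=b_t=0$. This contradicts the last inequality in \eqref{eq:step}. If $I_t=1$ and $I_{t+1}=0$, then $\sgn a_t\ge\sgn b_t$ and $\sgn a_{t+1}<\sgn b_{t+1}$, and the same argument applies with $a$ and $b$ exchanged.

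By the claim, $I_{t+1}a_{t+1}b_{t+1}=I_ta_{t+1}b_{t+1}$. So \eqref{eq:sub} shows that $I_ta_tb_t$ is a bounded submartingale. Its initial value is $-(2\mu(\cU)-1)^+(1-2\mu(\cV))^+$. At time $T$ we have $a_T,b_T\in\{-1,1\}$, and $I_Ta_Tb_T=-1$ exactly when $Z\in\cU\setminus\cV$. Thus its final expectation is $\PP(I_T=1)-2\mu(\cU\setminus\cV)$, and (i) follows.

(ii) Stop the submartingale $a_tb_t$ when it first vanishes, or at time $T$ if it never does. By \eqref{eq:step}, neither sequence can become positive without first being zero. So the stopped value is $1$ if both upsets are low, and $0$ otherwise. Its expectation is at least $a_0b_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Associate three upsets with $\cG$. Let $\cU(\cG)$ consist of the sets that contain some member of $\cG$, let $\cV(\cG)$ consist of the sets contained in no member, and let $\cW(\cG)$ consist of the sets that meet every member. Abbreviate them to $\cU,\cV,\cW$. We have $\cG\subseteq\cU\setminus\cV$. Also $\mu(\cW)=1-\mu(\cU)$, because $A\in\cW$ if and only if $Y\setminus A\notin\cU$. Define
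\[
L(\cG)=\begin{cases}
0&\text{if }\Lambda(\cU)\le\Lambda(\cV),\\
1&\text{if }\Lambda(\cU)>\Lambda(\cV)\text{ and }\cW\text{ is not low},\\
2&\text{if }\Lambda(\cU)>\Lambda(\cV)\text{ and }\cW\text{ is low}.
\end{cases}
\]

(a) If $\mu(\cU)\le1/2$ or $\mu(\cV)\ge1/2$, then Lemma~\ref{lem:rank}(i) already gives $\PP(L(\cG)\ge1)\ge2\mu(\cG)$. Otherwise it gives $\PP(L(\cG)\ge1)\ge2\mu(\cG)-\delta$, where $\delta=(1-2\mu(\cW))(1-2\mu(\cV))$. By Lemma~\ref{lem:rank}(ii), $\cV$ and $\cW$ are both low with probability at least $\delta$. The upset $\cU$ is never low, as $f_\cU(0)>0$. So $L(\cG)=2$ on this event, and adding the two probabilities proves (a).

(b) For a cross-Sperner pair, $\cU(\cG)\subseteq\cV(\cH)$ and $\cU(\cH)\subseteq\cV(\cG)$. If both levels were positive, we would get
\[
\Lambda(\cU(\cG))>\Lambda(\cV(\cG))\ge\Lambda(\cU(\cH))>\Lambda(\cV(\cH))\ge\Lambda(\cU(\cG)).
\]

(c) For a cross-intersecting pair, $\cU(\cH)\subseteq\cW(\cG)$. If $L(\cG)=2$, then $\cU(\cH)$ is low, so $L(\cH)=0$. The same holds with $\cG$ and $\cH$ exchanged.

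(d) If $Z\in\cG$, then $f_\cU(z^T)=1$ and $f_\cV(z^T)=-1$, so $\Lambda(\cU)>\Lambda(\cV)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By (c) every $L(\cF^v)$ is $0$ or $1$, and by (b) the vertices of level $1$ form an independent set. So (a) gives $2\sum_v\mu(\cF^v)\le\E\sum_vL(\cF^v)\le\alpha(G)$. For equality, put maximal intersecting systems on a largest independent set and empty systems elsewhere.
\end{proof}

\section{$r$-part intersecting, $s$-part Sperner systems}\label{sec:rs}

In this section we prove Theorems~\ref{thm:D} and~\ref{thm:main}.

\subsection{The maximum size}

Fix a part $X_k$ and apply Lemma~\ref{lem:level} with $Y=X_k$. To \emph{shrink} $X_k$ is to replace it by a single point $*$, and to replace $\cF$ by the random system
\[
\cF^*=\{W\cup\{*\}:L(\cF_W)\ge1\}\cup\{W:L(\cF_W)=2\},
\]
where $W$ ranges over the subsets of $X\setminus X_k$.

\begin{lemma}\label{lem:shrink}
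We have $\E\mu(\cF^*)\ge\mu(\cF)$. If $\cF$ is $\cD$-free, then so is $\cF^*$.
\end{lemma}

\begin{proof}
The first statement is Lemma~\ref{lem:level}(a), averaged over $W$. Suppose that two members of $\cF^*$ form a forbidden pair for some $D\in\cD$, and let $W,W'$ be their traces on $X\setminus X_k$. Both $\cF_W$ and $\cF_{W'}$ have positive level.

If $k\notin D$, use (b) to choose comparable sets $A\in\cF_W$ and $A'\in\cF_{W'}$. If $k\in D$, then one of the two members avoids $*$, so the levels add up to at least $3$. In that case use (c) to choose disjoint sets $A\in\cF_W$ and $A'\in\cF_{W'}$. Either way, $W\cup A$ and $W'\cup A'$ form a forbidden pair in $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Shrink the parts one after another, each time choosing an outcome that does not decrease the density. We obtain a $\cD$-free system $\cS$ on $m$ one-point parts, which we identify with the elements of $[m]$. Any two sets are comparable on a one-point part. So $\cS$ is $\cD$-free exactly when $S\cap S'\cap D\neq\emptyset$ for all $S,S'\in\cS$ and $D\in\cD$. Hence $\mu(\cF)\le K(\cD)2^{-m}$.

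Conversely, take such an $\cS$ of size $K(\cD)$, and take maximal intersecting systems $\cA_i\subseteq2^{X_i}$. The system of all $F$ with $\{i:F_i\in\cA_i\}\in\cS$ has density $K(\cD)2^{-m}$. For every $D\in\cD$, any two of its members meet on some part $X_i$ with $i\in D$, so it is $\cD$-free.
\end{proof}

A subset of $[m]$ meets every $r$-subset exactly when it has at least $s+1$ elements. The first statement of Theorem~\ref{thm:main} therefore follows from Theorem~\ref{thm:D} and the following classical result.

\begin{theorem}[Katona \cite{Ka64}]\label{thm:katona}
Let $m=r+s$ with $r\ge1$, $s\ge0$. The maximum size of an $(s+1)$-intersecting system on $[m]$ is $K(r,s)$. If $r=2\rho+1$ and $s\ge1$, then the only system of this size consists of all sets that miss at most $\rho$ elements of $[m]$.
\end{theorem}

\subsection{The extremal systems}

We need a local form of the bound.

\begin{lemma}\label{lem:pair}
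If $\cF$ is an $(r,s)$-system and $A\subseteq X_k$, then $\mu(\cF_A)+\mu(\cF_{\bar A})\le2^{1-m}K(r,s)$.
\end{lemma}

\begin{proof}
Delete the members whose trace on $X_k$ is neither $A$ nor $\bar A$, and shrink all the other parts without decreasing the density. This creates no new trace on $X_k$, since the empty system has level $0$. So we may assume that $\cF_A$ and $\cF_{\bar A}$ are systems on $[m]\setminus\{k\}$, with each element forming a part.

Two members of the same one of these systems have at least $s$ common points. A member of $\cF_A$ and a member of $\cF_{\bar A}$ have at least $s+1$. Consequently
\begin{equation}\label{eq:T}
\{S\cup\{k\}:S\in\cF_A\cup\cF_{\bar A}\}\ \cup\ (\cF_A\cap\cF_{\bar A})
\end{equation}
is $(s+1)$-intersecting. It has $|\cF_A|+|\cF_{\bar A}|$ members, and Theorem~\ref{thm:katona} applies.
\end{proof}

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:main}]
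The systems \eqref{eq:K} have maximum size, by the construction in the proof of Theorem~\ref{thm:D}. Conversely, let $\cF$ have maximum size. Averaging over $A$ shows that equality holds in Lemma~\ref{lem:pair} for every $k$ and $A$.

To \emph{contract} $X_k$ is to keep only the members whose trace on $X_k$ is $\emptyset$ or $X_k$, and then to regard $X_k$ as one point. By the equality for $A=X_k$, the result is again an $(r,s)$-system of maximum size. Call a part \emph{large} if it has at least two elements, and let $q$ be the number of large parts.

Suppose first that $q\le1$, so that all parts except some $X_k$ are points. For every $A\subseteq X_k$ the system \eqref{eq:T} is the extremal system of Theorem~\ref{thm:katona}. Hence a subset of $[m]\setminus\{k\}$ lies in both, exactly one, or neither of $\cF_A$ and $\cF_{\bar A}$ according as it misses fewer than $\rho$, exactly $\rho$, or more than $\rho$ points of $[m]\setminus\{k\}$.

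Two sets of the middle kind that miss disjoint $\rho$-sets have only $m-1-2\rho=s$ common points, so they lie in the same one of $\cF_A$ and $\cF_{\bar A}$. The disjointness graph on the $\rho$-subsets of $[m]\setminus\{k\}$ is connected, because $m-1\ge2\rho+1$. So all sets of the middle kind lie in the same system. Let $\cA_k$ consist of those $A$ for which this system is $\cF_A$. It contains exactly one set from each complementary pair. It is also intersecting: two disjoint members of $\cA_k$, together with two sets that miss disjoint $\rho$-sets, would give a forbidden pair. Thus $\cF$ has the form \eqref{eq:K}, with $\cA_i=\{X_i\}$ for $i\ne k$.

In general, define $\cA_k$ by contracting all parts other than $X_k$ and applying the case just proved. Let $\cK$ be the system \eqref{eq:K} for these $\cA_k$. We show that $\cF=\cK$ by induction on $q$, and we may assume that $q\ge2$. Contracting a large part $X_j$ does not change $\cA_k$ for $k\ne j$. So, by induction, $\cF$ and $\cK$ agree on all sets whose trace on some large part is empty or full.

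Suppose that $F\in\cF\setminus\cK$, and let $B=\{i:F_i\notin\cA_i\}$, so that $|B|\ge\rho+1$. For a $(\rho+1)$-set $B_1\subseteq B$ and a $\rho$-set $B_2\subseteq[m]\setminus B_1$, define $F'$ by
\[
F'_i=X_i\setminus F_i\ \ (i\in B_1),\qquad F'_i=\emptyset\ \ (i\in B_2),\qquad F'_i=X_i\ \ \text{otherwise}.
\]
Then $F'_i\notin\cA_i$ exactly for $i\in B_2$, and $F,F'$ form a forbidden pair. Hence $F'\in\cK\setminus\cF$. By the previous paragraph, $B_1$ must contain the indices of all large parts. This holds for every choice of $B_1$, so $B=B_1$.

Now count the pairs $(F,F')$. Each $F\in\cF\setminus\cK$ gives $\binom{m-\rho-1}{\rho}=\binom{\rho+s}{s}$ different sets $F'$. Conversely, $F'$ determines $B_2$ and the traces of $F$ on the large parts. To recover $F$ it remains to choose the $\rho+1-q$ one-point parts in $B$, outside $B_2$. So each $F'$ arises from at most
\[
\binom{m-\rho-q}{\rho+1-q}=\binom{\rho+s+1-q}{s}<\binom{\rho+s}{s}
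\]
sets $F$. It follows that $|\cK\setminus\cF|>|\cF\setminus\cK|$, which contradicts $|\cF|=|\cK|$. Thus $\cF\subseteq\cK$, and so $\cF=\cK$.
\end{proof}

\begin{remark}
For $r=2\rho$ there are in general extremal systems other than those built in the proof of Theorem~\ref{thm:D}. For instance, merge $X_1$ and $X_2$, choose a maximal intersecting system on each of the resulting $m-1$ parts, and allow at most $\rho-1$ traces to lie outside these systems.
\end{remark}

\begin{remark}\label{rem:distinct}
Suppose that only pairs of distinct sets are forbidden in Definition~\ref{def}(ii). The one new possibility is a member with at least $r$ empty traces. Such a member cannot be comparable on every part to another member. In all such members, replace each empty trace by the whole part. This changes no comparability and creates no disjointness, so it gives an $(r,s)$-system of the same size. Hence the bound of Theorem~\ref{thm:main} still holds. The description of the extremal systems also holds, unless the maximum is $1$, because \eqref{eq:K} contains $X$, which is comparable to every set on every part.
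\end{remark}

\section{1-part intersecting systems}\label{sec:one}

In this section we prove Theorems~\ref{thm:stab} and~\ref{thm:nested}. Both proofs use the following inequality.

\begin{theorem}[Harris \cite{Ha}, Kleitman \cite{Kl66}]\label{thm:HK}
If $\cU$ and $\cV$ are upsets, then $\mu(\cU\cap\cV)\ge\mu(\cU)\mu(\cV)$. If instead $\cV$ is closed downwards, the inequality is reversed.
\end{theorem}

Let $J_i$ be the map that complements a set inside $X_i$ and leaves the rest of it unchanged. Fixing the trace outside $X_i$ and applying both halves of Theorem~\ref{thm:HK} gives the next statement.

\begin{corollary}\label{cor:J}
If $\cU,\cV\subseteq2^X$ are closed under adding elements of $X_i$, then $\mu(\cU\cap J_i\cV)\le\mu(\cU\cap\cV)$.
\end{corollary}

Let $\cF$ be as in Theorem~\ref{thm:stab} or Theorem~\ref{thm:nested}, and let $\cU$ be the upset that it generates. If $F'\in J_i\cU$, then some $F\in\cF$ satisfies $F_i\cap F'_i=\emptyset$ and $F\setminus X_i\subseteq F'\setminus X_i$. Therefore
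\begin{equation}\label{eq:iso}
\cF\cap J_i\cU=\emptyset\qquad\text{for every }i.
\end{equation}

\subsection{Stability}

For a system $\cG$ on a ground set with $\ell$ parts, write $\|\cG\|=2^\ell\mu(\cG)$. Every box has norm $1$.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Put $\eps=1-\|\cF\|$, which is nonnegative by Theorem~\ref{thm:main}. We need a box $\cP$ with $\|\cF\triangle\cP\|\le81^{m-1}\eps$. Note that $\|\cF\triangle\cP\|=2\|\cF\setminus\cP\|+\eps$. We use induction on $m$.

\smallskip\noindent\emph{The case $m=2$.}
The maps $J_1$ and $J_2$ split $2^X$ into orbits of size four. For an orbit $O$, let $N_1,N_2,N_{12}$ be the numbers of its members in $\cU\cap J_1\cU$, $\cU\cap J_2\cU$ and $\cU\cap J_1J_2\cU$, respectively. Then
\[
|\cF\cap O|\le1+\tfrac12(N_{12}-N_2)-\tfrac14N_1 .
\]
Indeed, the right side is $1$ if $\cU\cap O$ is a single set, it is $2$ if $\cU\cap O$ is a pair $\{F,J_1J_2F\}$, and it is nonnegative in all other cases. In those other cases the left side is $0$, by \eqref{eq:iso}. Corollary~\ref{cor:J} gives $\mu(\cU\cap J_1J_2\cU)\le\mu(\cU\cap J_2\cU)$. So averaging over the orbits yields $\mu(\cU\cap J_1\cU)\le\eps$.

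For $A\subseteq X_1$ put $\phi(A)=2\mu(\cF_A)$. If $A$ is uniformly random, then by Theorem~\ref{thm:HK}
\[
\E\,\phi(A)\phi(\bar A)\le4\,\E\,\mu(\cU_A)\mu(\cU_{\bar A})\le4\mu(\cU\cap J_1\cU)\le4\eps .
\]
For disjoint $A,A'$ the systems $\cF_A$ and $\cF_{A'}$ are intersecting and cross-Sperner, so $\phi(A)+\phi(A')\le1$ by Theorem~\ref{thm:graph}. Hence the sets with $\phi(A)>1/2$ lie in a maximal intersecting system $\cA_1$. Moreover, $1-\phi(A)-\phi(\bar A)$ is nonnegative and has mean $\eps$. As $\phi\le2\phi(1-\phi)$ outside $\cA_1$, we obtain
\[
\|\{F\in\cF:F_1\notin\cA_1\}\|\le4\,\E\,\phi(A)(1-\phi(A))\le4(4\eps+\eps)=20\eps .
\]
Choose $\cA_2$ in the same way. Then $\cP=\cA_1\times\cA_2$ satisfies $\|\cF\setminus\cP\|\le40\eps$, so $\|\cF\triangle\cP\|\le81\eps$.

\smallskip\noindent\emph{The case $m\ge3$.}
Put $C=81^{m-2}$, and shrink a part $X_k$. Every $\cF_W$ is intersecting, so all members of $\cF^*$ contain $*$. Deleting $*$, we regard $\cF^*$ as a $(1,s-1)$-system on the other parts. Put $\eps^*=1-\|\cF^*\|$. By induction choose a box $\cP^*$ with $\|\cF^*\triangle\cP^*\|\le C\eps^*$.

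The numbers $\PP(W\in\cF^*)-2\mu(\cF_W)$ are nonnegative, and their average over $W$ is $2^{1-m}(\eps-\E\eps^*)$. In particular $\E\eps^*\le\eps$. Let $\cE$ be any fixed system in which membership does not depend on the trace on $X_k$; we also view it as a system on $X\setminus X_k$. Then
\begin{equation}\label{eq:s1}
\big|\,\E\|\cP^*\cap\cE\|-\|\cF\cap\cE\|\,\big|\le\eps-\E\eps^*+C\,\E\eps^*\le C\eps .
\end{equation}
By Lemma~\ref{lem:level}(d) we have $\cF_Z\subseteq\cF^*$, so $\E\|\cF_Z\setminus\cP^*\|\le C\eps$. Choosing a best outcome for each value of $Z$, we obtain boxes $\cP(B)$ on $X\setminus X_k$, one for each $B\subseteq X_k$, such that for uniformly random $B$
\begin{equation}\label{eq:s2}
\E_B\|\cF_B\setminus\cP(B)\|\le C\eps .
\end{equation}

Fix $j\ne k$ and put $R=X\setminus(X_j\cup X_k)$. Apply \eqref{eq:s2} to the part $X_j$, and let $\cQ(B)$ be the projection of $\cP(B)$ to $R$. The system $\cE=\{F:F\cap R\notin\cQ(F_j)\}$ satisfies $\|\cF\cap\cE\|\le2C\eps$. So \eqref{eq:s1}, applied to the part $X_k$, gives $\E\|\cP^*\cap\cE\|\le3C\eps$.

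Write $\cP^*=\cA^*\times\cQ^*$, with $\cA^*$ on $X_j$ and $\cQ^*$ on $R$. The function $d(\cQ,\cQ')=\|\cQ\setminus\cQ'\|$ is a metric on the boxes on $R$, and
\[
\|\cP^*\cap\cE\|=2\,\E_B\big[\mathbf 1_{B\in\cA^*}\,d(\cQ^*,\cQ(B))\big].
\]
Fix an outcome $\cP^\circ=\cA^\circ\times\cQ^\circ$ of $\cP^*$ with $\|\cP^\circ\cap\cE\|\le3C\eps$. Theorem~\ref{thm:HK} gives $\mu(\cA^*\cap\cA^\circ)\ge1/4$. The triangle inequality, averaged over $B\in\cA^*\cap\cA^\circ$, now gives
\[
d(\cQ^*,\cQ^\circ)\le2\big(\|\cP^*\cap\cE\|+\|\cP^\circ\cap\cE\|\big).
\]
Hence $\E\,d(\cQ^*,\cQ^\circ)\le12C\eps$. Applying \eqref{eq:s1} to the system $\{F:F\cap R\notin\cQ^\circ\}$, we conclude that
\[
\|\{F\in\cF:F\cap R\notin\cQ^\circ\}\|\le13C\eps .
\]

Carry this out for $\{j,k\}=\{1,2\}$, $\{1,3\}$ and $\{2,3\}$. Take $\cA_3,\dots,\cA_m$ from the first box $\cQ^\circ$, take $\cA_2$ from the second, and take $\cA_1$ from the third. Their product $\cP$ satisfies $\|\cF\setminus\cP\|\le39C\eps$, and so $\|\cF\triangle\cP\|\le79C\eps\le81^{m-1}\eps$.
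\end{proof}

\subsection{Containment in one direction}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
For $1\le j\le m$ put $\cV_j=\bigcup_{i<j}J_i\cU$. Both $\cV_j$ and $\cU$ are closed under adding elements of $X_j$. By Corollary~\ref{cor:J} and \eqref{eq:iso},
\[
\mu(J_j\cU\setminus\cV_j)\ge\mu(\cU\setminus\cV_j)\ge\mu(\cF).
\]
The $m$ systems $J_j\cU\setminus\cV_j$ are disjoint from each other and from $\cF$. Hence $(m+1)\mu(\cF)\le1$.

For the lower bounds we adapt the tribes construction of Ben-Or and Linial \cite{BL}. Let $T_1,\dots,T_k$ be disjoint sets, each with exactly one element in every part. Let $\cF$ consist of the sets $F$ such that $T_j\subseteq F$ for some $j$, and $|T_j\setminus F|\ne1$ for every $j$. Suppose that $T_j\subseteq F$, $F_i\cap F'_i=\emptyset$ and $F\setminus X_i\subseteq F'\setminus X_i$. Then $|T_j\setminus F'|=1$, so $F'\notin\cF$. Thus $\cF$ has the required property, and
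\[
\mu(\cF)=(1-m2^{-m})^k-(1-(m+1)2^{-m})^k .
\]
For $k=\lceil2^m/m\rceil$ this is $(1/e-o(1))/m$, by the mean value theorem. For $k=2$ it equals $2^{-m}\big(2-(2m+1)2^{-m}\big)$, which exceeds $2^{-m}$ when $m\ge3$.
\end{proof}

\end{document}
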